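\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ee}{\mathbf e}
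\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Series with algebraic diagonals]{The structure of D-finite series\\ with algebraic diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the D-finite power series, in any number of variables, whose diagonals are algebraic, up to a polynomial multiplier, in a Zariski dense set of directions. On a cone and a sublattice, their coefficients are given by residues of algebraic functions of one variable. Thus P\'olya's argument for bivariate rational series accounts for every algebraic diagonal outside a hypersurface of directions. We give applications to rational functions of three or more variables and to Horn series.
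\end{abstract}
\maketitle

\section{Introduction}

Let $f=\sum_{m\in\N^n}c(m)x^m$ be a formal power series with complex coefficients in $n\geq2$ variables. It is \emph{D-finite} if its partial derivatives span a finite-dimensional space over $\C(x)$. Algebraic series and power series solutions of $A$-hypergeometric systems are D-finite, and the class is closed under diagonals and Hadamard products \cite{Li}. For $\delta\in\Z_{>0}^n$, not necessarily primitive, the \emph{$\delta$-diagonal} of $f$ is
\[
f_\delta(t):=\sum_{r\geq0}c(r\delta)\,t^r .
\]

P\'olya \cite{Po} deduced from the residue theorem that the diagonals of a bivariate rational series are algebraic; see also Furstenberg \cite{Fu}. Cattani, Dickenstein and Rodr\'iguez Villegas \cite{CDR} combined this fact with the Beukers--Heckman classification \cite{BH} to describe the bivariate rational hypergeometric functions. They also observed that some irrational series have only algebraic diagonals, and that this is exceptional among algebraic series. One of their examples is Catalan's series, whose coefficients may be written as
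\begin{equation}\label{eq:catalan}
\frac{(2m_1)!\,(2m_2)!}{m_1!\,m_2!\,(m_1+m_2)!}
=\Res_{z=0}\,(2+z+z^{-1})^{m_1}(2-z-z^{-1})^{m_2}\frac{dz}z .
\end{equation}
P\'olya's argument applies to any formula of this kind. Our aim is to prove the converse for arbitrary D-finite series. As in \cite{CDR}, it is natural to work up to polynomial factors in the coefficients.

\begin{definition}
A series $\sum a(r)t^r$ is \emph{essentially algebraic} if $\sum h(r)a(r)t^r$ is algebraic for some non-zero polynomial $h$.
\end{definition}

\begin{definition}\label{def:residue}
Let $\sigma\subset\R_{>0}^n$ be an open convex cone and $L\subset\Z^n$ a subgroup of finite index. We say that $f$ is of \emph{residue type} on $(\sigma,L)$ if, for some $\kappa\in\sigma$ and all $m\in L\cap(\kappa+\sigma)$,
\begin{equation}\label{eq:residue}
Q(m)\,c(m)=\sum_{i=1}^lP_i(m)\,\Res_{z=0}\ g_{i1}(z)^{m_1}\cdots g_{in}(z)^{m_n}\,h_i(z)\,dz .
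\end{equation}
Here $g_{ij}\neq0$ and $h_i$ are algebraic Laurent series in one variable, the $P_i$ are polynomials, and $Q$ is a product of forms $b\cdot m+\alpha$ with $b\in\Z^n\setminus\{0\}$, $\alpha\in\C$.
\end{definition}

\begin{theorem}\label{th:main}
Let $f$ be D-finite. There are finitely many rational hyperplanes through the origin, a non-zero homogeneous polynomial $\Phi$ vanishing on them, and an integer $e\geq1$ with the following property. Let $\delta\in\Z^n_{>0}$ satisfy $\Phi(\delta)\neq0$, and let $\sigma\subset\R^n_{>0}$ be the chamber of the arrangement that contains $\delta$. Then $f_\delta$ is essentially algebraic if and only if $f$ is of residue type on $(\sigma,\ \Z\delta+e\Z^n)$.
\end{theorem}

No convergence, regularity or arithmetic assumption is made on $f$. For $n=2$ the equation $\Phi=0$ defines finitely many directions. So a bivariate D-finite series has algebraic diagonals in only finitely many directions, apart from those explained by residues. The proof does not compute $\Phi$.

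We single out two consequences. Put $\theta_j=x_j\,\partial/\partial x_j$.

\begin{corollary}\label{cor:algebraic}
If all diagonals of a D-finite series $f$ are algebraic, then $Q(\theta)f$ is algebraic for some product $Q(\theta)$ of operators $b\cdot\theta+\alpha$ with $b\in\Z^n\setminus\{0\}$.
\end{corollary}

\begin{corollary}\label{cor:rational}
Let $f$ be a rational series in $n\geq3$ variables. Suppose that its reduced denominator has an irreducible factor whose Newton polytope is $n$-dimensional. Then $f_\delta$ is transcendental for a set of $\delta$ of positive density.
\end{corollary}

For hypergeometric coefficients, algebraicity is governed by the interlacing criteria of \cite{BH,Be}. In particular, the algebraic series of factorial ratios form three infinite families and $52$ sporadic cases \cite{RV,Bo}. Theorem~\ref{th:main} gives a division into families and exceptions for recurrences of any order, where no such criterion is available. A given diagonal can often be proved transcendental by asymptotics \cite{Fl,PWM}, by reduction modulo primes \cite{AB}, or from its minimal differential equation \cite{BSS}. We know of no earlier description of the series that have many algebraic diagonals.

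The proof has three parts. The coefficients of $f$ solve a system of linear difference equations in $n$ variables, and taking a diagonal restricts this system to a line. After the preparations of \S\ref{sec:systems} and \S\ref{sec:curves}, we show in \S\ref{sec:lines} that restriction to a generic line creates no new subsystems. In \S\ref{sec:classification} we use Hodge theory to show that a simple system with algebraic restrictions comes from a point or a curve. This part rests on Mochizuki's theory of twistor $D$-modules and on the theory of pure Hodge modules. In \S\ref{sec:residues} we treat extensions of simple systems and identify the coefficients with residues. Section~\ref{sec:applications} contains the corollaries and examples. It also recovers the three infinite families without the Beukers--Heckman list.

\section{Holonomic modules and difference systems}\label{sec:systems}

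In this section we set up the algebraic Mellin transform, following Loeser and Sabbah \cite{LS1}. A statement holds for \emph{generic} $\delta$ if it holds off the zero set of a non-zero homogeneous polynomial. A set of directions is \emph{dense} if it lies in no such zero set.

Let $D=D_n$ be the ring of differential operators on $T=(\C^*)^n$. Put $s_j=\theta_j$ and $\tau^k=x^{-k}$ for $k\in\Z^n$, so that $\tau^kP(s)=P(s+k)\tau^k$. On coefficients, $s_j$ is multiplication by $m_j$ and $\tau^k$ is the shift by $k$. The word \emph{torsion}, applied to a module, always refers to $\C[s]$.

For a finite non-empty set $B\subset\Z^n\setminus\{0\}$, let $A_B$ be the localization of $\C[s]$ at all forms $b\cdot s+\alpha$ with $b\in B$, $\alpha\in\C$. A \emph{system} is a finitely generated $A_B$-module with a semilinear action of $\Z^n$.

A non-zero polynomial of least degree in a shift-invariant ideal is constant, because its differences lie in the ideal. Applied to Fitting ideals, this shows that systems are projective. They therefore form an abelian category with tensor products and duals, in which a torsion object is zero. In particular, two systems over $A_B$ that span the same $\C(s)$-space coincide. Hence enlarging $B$, or tensoring with $\C(s)$, changes neither subsystems nor morphisms.

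If $b\cdot\delta\neq0$ for all $b\in B$, the substitution $s=r\delta$ maps $A_B$ onto $\C(r)$. The \emph{restriction} of a system $\cP$ is
\[
\cP_\delta:=\cP\otimes_{A_B}\C(r),
\]
with $\tau^\delta$ acting over $r\mapsto r+1$. Restriction is exact and commutes with tensor operations. We write $v|_\delta$ for the image of $v\in\cP$. For a $\C[s]$-submodule $\Lambda\subset\cP$ we write $\Lambda_\delta$ for its image in $\cP_\delta$.

Let $V$ be a finite-dimensional $\C(s)$-space with a semilinear action of $\Z^n$. A \emph{lattice} in $V$ is a finitely generated reflexive $\C[s]$-submodule $\Lambda$ that spans $V$. It is determined by its localizations $\Lambda_H$ at irreducible hypersurfaces $H$, and finitely many of these may be changed at will. The \emph{walls} of $\Lambda$ are the finitely many $H$ at which $\Lambda$ differs from some $\tau^{\pm\ee_j}\Lambda$. For $\zeta\in\C^n$ we have
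\begin{equation}\label{eq:path}
(\tau^k\Lambda)_\zeta=(\tau^{k'}\Lambda)_\zeta
\end{equation}
whenever $\zeta+k$ and $\zeta+k'$ are joined by a path with steps $\pm\ee_j$ and no vertex on a wall. The same holds for a hypersurface in place of $\zeta$, if none of its translates along the path is a wall.

For a holonomic $D$-module $M$, the space $\C(s)\otimes M$ has finite dimension, equal to the Euler characteristic of the de Rham complex of $M$. Conversely, every non-zero $V$ as above contains a non-zero holonomic submodule. For these facts see \cite[\S1.2]{LS1} and \cite{LS2}. The next lemma, in the spirit of the Ore--Sato theorem, is known in substance. We prove it in the form we need.

\begin{lemma}\label{lem:walls}
{\rm(i)} Every $V$ has a lattice whose walls are hyperplanes with integral normals.

{\rm(ii)} If $M$ is holonomic, then $A_B\otimes M$ is a system for some $B$.
\end{lemma}

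\begin{proof}
(i) Start with any lattice. The stabilizer $\Gamma\subset\Z^n$ of an irreducible hypersurface $H$ is saturated, and $H$ is invariant under its complex span. So either $H$ is a hyperplane with integral normal, or $\Z^n/\Gamma$ is free of rank at least two. In the second case the complement of a large box in $\Z^n/\Gamma$ is connected, and by \eqref{eq:path} the lattice $(\tau^k\Lambda)_H$ has a constant value there. These values are compatible with shifts, and they agree with $\Lambda_H$ for all but finitely many $H$. Use them to redefine $\Lambda$.

(ii) We may assume that $M$ is simple. If it is torsion-free, take $\Lambda\subset\C(s)\otimes M$ as in (i), and let $B$ contain the normals of its walls. Then $A_B\Lambda$ is a $D$-submodule that meets $M$, and so contains $M$.

If $M$ is torsion, take $u\in M$ whose annihilator in $\C[s]$ is a prime $\mathfrak p\neq0$, with zero set of dimension $d$. Let $\Gamma$ be the stabilizer of $\mathfrak p$, of rank $\rho\leq d$. The sum of the modules $\C[s]\tau^ku$ over representatives of $\Z^n/\Gamma$ is direct, so the Bernstein dimension of $M$ is at least $d+n-\rho$. Hence $\rho=d<n$, and the zero set of $\mathfrak p$ is a translate of the span of $\Gamma$. Thus some form $b\cdot s+\alpha$ kills $u$, and $A_{\{b\}}\otimes M=0$.
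\end{proof}

In the situation of (ii) we call $B$ \emph{adapted} to $M$, and $\cM=A_B\otimes M$ the \emph{Mellin transform} of $M$. Any two non-zero $D$-submodules of a simple system meet. So a simple system has a unique simple $D$-submodule, which is holonomic and lies in every non-zero $D$-submodule. In this way simple systems correspond to simple torsion-free holonomic modules.

Restriction can be computed by proper direct images. Write $T=\C^*\times T'$, and let $\pi:\PP^1\times T'\to T'$ be the projection.

\begin{lemma}\label{lem:push}
Let $B$ be adapted to $M$ and contain no multiple of $\ee_1$. Let $B'$ be obtained from $B$ by deleting first coordinates. Let $\overline M$ be a holonomic extension of $M$ to $\PP^1\times T'$ with no sections supported on $\{0,\infty\}\times T'$. Then $B'$ is adapted to $\mathcal H^0\pi_+\overline M$, and the Mellin transform of this module is $\cM/s_1\cM$.
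\end{lemma}

\begin{proof}
For the full direct image $j_+M$ in place of $\overline M$ the claim is clear, since $\mathcal H^0\pi_+j_+M=M/s_1M$. The part of $j_+M/\overline M$ supported on $x_1=0$ is a quotient of $M$ of the form $\bigoplus_{i\geq0}\partial_{x_1}^iN$. Here $N$ is a module on $T'$, and $s_1$ acts on the $i$-th summand by $-1-i$. After tensoring with $A_B$ this infinite sum is finitely generated, so $A_{B'}\otimes N=0$. The same holds at $x_1=\infty$. Now apply the long exact sequence for $\pi_+$.
\end{proof}

When $M$ is semisimple we take for $\overline M$ its minimal extension, and put $\pi_{!*}M:=\mathcal H^0\pi_+\overline M$. This module is semisimple, because proper direct images preserve semisimplicity of holonomic modules \cite[\S19.4]{M2}.

\begin{lemma}\label{lem:semisimple}
Restrictions of semisimple systems are semisimple.
\end{lemma}

\begin{proof}
If $\delta$ is primitive, choose coordinates in which $\delta=\ee_n$ and apply $\pi_{!*}$ and Lemma~\ref{lem:push} $n-1$ times. Replacing $\delta$ by a multiple restricts the action to a subgroup of finite index. This preserves semisimplicity by Clifford's argument.
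\end{proof}

\section{Curves and univariate algebraic series}\label{sec:curves}

In this section we describe the modules that produce residues. By Kashiwara's theorem, a holonomic module with finite support is a direct sum of free modules $\C[s]\varepsilon$, where $\tau^k\varepsilon=a^k\varepsilon$ for some $a\in(\C^*)^n$. We call such an $\varepsilon$ an \emph{eigenvector} with eigenvalue $a$.

\begin{definition}
A simple holonomic module is of \emph{point type} if its support is a point. It is of \emph{curve type} if it is the minimal extension of a regular connection with finite monodromy on a curve in $T$. In either case we call it \emph{elementary}. We use the same terms for the corresponding simple systems.
\end{definition}

Let $X$ be a compact Riemann surface, and let $g_1,\dots,g_n$ be non-zero meromorphic functions on it, not all constant. Let $X^\circ$ be the complement of their zeros and poles. For $p\notin X^\circ$ put $b_p=(\ord_pg_1,\dots,\ord_pg_n)$. For a Zariski open set $U\subset X^\circ$ define
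\[
M_U:=\Omega^1(U)[s]\Big/\Big(d+\sum_js_j\frac{dg_j}{g_j}\Big)\cO(U)[s],
\qquad \tau^k\big(P(s)\omega\big)=P(s+k)\,g^k\omega .
\]
This is the direct image of $\cO_U$ under $(1/g_1,\dots,1/g_n):U\to T$. Each $p\in X$ defines a $D$-linear map from $M_U$ to functions on $\Z^n$, namely
\begin{equation}\label{eq:resp}
\Res_p:\ P(s)\omega\longmapsto\big(m\mapsto P(m)\Res_p\,g^m\omega\big).
\end{equation}

\begin{lemma}\label{lem:curves}
{\rm(i)} $M_{X^\circ}$ is a direct sum of modules of curve type. Every module of curve type is a summand of some $M_{X^\circ}$.

{\rm(ii)} Let $j$ be large. After inverting the forms $b_p\cdot s-i$ for integers $i\geq j$, the module $M_{X^\circ}$ is generated by differentials with poles of order at most $j$. In particular, $\{b_p\}$ is adapted to $M_{X^\circ}$.

{\rm(iii)} Let $n=1$ and $t=1/g_1$. Every $D_1$-linear map $M_{X^\circ}\to\C((t))$ is a linear combination of the maps $\omega\mapsto\sum_r\Res_p(t^{-r}\omega)\,t^r$, where $t(p)=0$.
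\end{lemma}

\begin{proof}
The map $X^\circ\to T$ is finite, so the first claim of (i) follows from the decomposition theorem. For the second, normalize the support in a cover that trivializes the monodromy.

For (ii), take a function whose only pole is at $p$ and has order $i$. Its twisted differential has a pole of order $i+1$ at $p$, with leading coefficient proportional to $b_p\cdot s-i$, and at most simple poles elsewhere. This lets us lower pole orders.

For (iii), the map extends to $\C((t))\otimes M_{X^\circ}$. This is the sum, over the zeros $p$ of $t$, of the fields $\C((t^{1/\ord_pt}))$. Each of these differential modules has exactly one trivial composition factor.
\end{proof}

Let $\Seq=\C((t))/\C[t,t^{-1}]$ be the $D_1$-module of germs of sequences at $r=+\infty$. It is a vector space over $\C(r)$. The germs of essentially algebraic series form a shift-invariant subspace, spanned by the germs of algebraic series.

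\begin{lemma}\label{lem:univariate}
Let $N\subset\Seq$ be the $D_1$-module generated by the germs of finitely many algebraic series. Then $N$ has a submodule $N_1$ with the following properties: $N_1$ is a direct sum of modules of curve type, $N/N_1$ has finite support, and the inclusion $N_1\subset\Seq$ lifts to a $D_1$-linear map $N_1\to\C((t))$.
\end{lemma}

\begin{proof}
The series generate over $\C(t)$ the function field of a curve $X$. Its embedding in $\C((t))$ defines a point $p$, and hence a map $M_{X^\circ}\to\C((t))$ as in Lemma~\ref{lem:curves}(iii). The image $I$ is semisimple, so the map from $I$ onto its image $\overline I$ in $\Seq$ splits. Moreover $I$ contains $\cO(X^\circ)$, and so contains the product of each of our series with a non-zero polynomial in $t$. Take $N_1=N\cap\overline I$.
\end{proof}

\begin{example}\label{ex:running}
In \eqref{eq:catalan} we have $X^\circ=\PP^1\setminus\{0,\infty,\pm1\}$. The vectors $b_p$ are $(2,0)$, $(0,2)$ and, twice, $(-1,-1)$. The map $g$ is a double cover of the line $g_1+g_2=4$, so $M_{X^\circ}$ has two simple summands. The form $dz/z$ lies in the one that is odd under $z\mapsto1/z$.
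\end{example}

\section{Restriction to lines}\label{sec:lines}

The purpose of this section is to prove the following theorem of Bertini type.

\begin{theorem}\label{th:bertini}
For every system $\cP$ there is an integer $e\geq1$ with the following property. For generic $\delta$, restriction is a bijection from the submodules of $\cP$ stable under $\Z\delta+e\Z^n$ onto the subsystems of $\cP_\delta$.
\end{theorem}

The closest statements we know are the toric Bertini theorem of Fuchs, Mantova and Zannier \cite{FMZ} and Feng's specialization theorem for difference equations \cite{Fe}. The latter does not apply here, because the matrix of $\tau^\delta$ does not depend algebraically on $\delta$. We will deduce Theorem~\ref{th:bertini} from a statement about \emph{invariant vectors}, that is, solutions $y\in\cP_\delta$ of $\tau^\delta y=y$.

\begin{proposition}\label{prop:invariants}
For generic $\delta$, the invariant vectors of $\cP_\delta$ are spanned by restrictions of eigenvectors of $\cP$ whose eigenvalue $a$ has finite order and satisfies $a^\delta=1$.
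\end{proposition}

We first bound the denominator and the degree of an invariant vector, uniformly in $\delta$. The first bound adapts the univariate arguments of Abramov \cite{Ab} and van Hoeij \cite{vH}.

Fix a basis of $\C(s)\otimes\cP$ and a lattice $\Lambda$ as in Lemma~\ref{lem:walls}. Let $B_\Lambda$ be the set of normals of its walls. Let $\sigma$ be the chamber of $B_\Lambda$ containing $\delta$, and orient the normals so that they are positive on $\sigma$. Call $\zeta\in\C^n$ \emph{deep} in $\pm\sigma$ if $\pm\re(b\cdot\zeta)\geq C$ for all $b\in B_\Lambda$. The constant $C$ is chosen so that no wall comes within distance one of a deep point, in the supremum norm.

\begin{lemma}\label{lem:finite}
Let $y$ be invariant, $r_0\in\C$ and $k\in\Z^n$. If $r_0\delta+k$ is deep in $\sigma$ or in $-\sigma$, then $y$ belongs to $(\tau^k\Lambda)_\delta$ locally at $r_0$. Consequently there is a non-zero polynomial $q$, independent of $\delta$, such that $q(r\delta)y$ has polynomial coordinates for generic $\delta$.
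\end{lemma}

\begin{proof}
Consider the case of $\sigma$. For large $j$, the vector $y$ lies in $\Lambda_\delta$ locally at $r_0+j$. So $y=\tau^{j\delta}y$ lies in $(\tau^{j\delta}\Lambda)_\delta$ locally at $r_0$. The points $r_0\delta+k$ and $r_0\delta+j\delta$ are deep, and a path within distance one of the segment between them meets no wall. Apply \eqref{eq:path}. The case of $-\sigma$ is symmetric.

Now fix a deep point $\kappa\in\sigma\cap\Z^n$. We may take $k=\kappa$ if $\re r_0\geq0$, and $k=-\kappa$ otherwise. Hence $y\in(\tau^\kappa\Lambda+\tau^{-\kappa}\Lambda)_\delta$. Since there are finitely many chambers, $q$ exists.
\end{proof}

To study the behaviour at infinity, put $z=1/s_1$, $u_j=s_j/s_1$ and $K=\C(u_2,\dots,u_n)$. On $K((z))$ each $\partial_j=\partial/\partial s_j$ raises the order in $z$ by at least one, and $\tau^k=\exp(k\cdot\partial)$. The slope decompositions \cite[\S14.4]{Ke} of the commuting operators $\tau^{\ee_j}$ give, for a suitable $d$,
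\[
\widehat V:=K((z^{1/d}))\otimes\cP=\bigoplus_{\mu\in\Q^n}\widehat V_\mu .
\]
Here $\widehat V_\mu$ has a basis in which the matrix of every $\tau^k$ lies in $z^{\mu\cdot k}\GL(K[[z^{1/d}]])$.

\begin{lemma}\label{lem:infinity}
For generic $\delta$ this decomposition specializes to the line $s=r\delta$, and every invariant vector lies in the summand with $\mu=0$. The degrees in $r$ of its coordinates are bounded above independently of $\delta$.
\end{lemma}

\begin{proof}
We first show that the bases can be chosen over $R((z^{1/d}))$, for a ring $R=\C[u,1/h]$. Choose $k_0$ such that the numbers $\mu\cdot k_0$ are distinct. Truncate the bases at a high order, and choose $h$ so that the truncated basis is defined and invertible over $R((z^{1/d}))$. The matrix of $\tau^{k_0}$ is then block diagonal up to terms of high order. After enlarging $h$, its diagonal blocks lie in $z^{\mu\cdot k_0}\GL(R[[z^{1/d}]])$.

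The remaining blocks are removed by successive approximation. Each step solves equations $Y-z^\epsilon U\tau^{\pm k_0}(Y)U'=Y_0$, with $\epsilon>0$ and $U,U'$ over $R[[z^{1/d}]]$. A geometric series does this without any division. By uniqueness of slopes, the resulting basis is adapted to the $\widehat V_\mu$. It is close to the original basis, and so spans the same $K[[z^{1/d}]]$-modules.

We may now substitute $u_j=\delta_j/\delta_1$ and $z=1/(r\delta_1)$. On the summand indexed by $\mu$, the operator $\tau^\delta$ changes orders by $\mu\cdot\delta$. For generic $\delta$ this is non-zero unless $\mu=0$, which proves the first assertion.

Next we construct a connection on $\widehat V_0$. Write $\tau^k=U_k\exp(k\cdot\partial)$ there. Replace $R$ by a domain, finite and \'etale over a localization, in which the eigenvalues of the matrices $U_{\ee_j}|_{z=0}$ and their non-zero differences are units. We have
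\[
U_{k+\ee_j}=U_k\cdot\exp(k\cdot\partial)(U_{\ee_j}).
\]
By induction on the power of $z$, each coefficient of $U_k$ is therefore an exponential polynomial in $k$. Thus
\begin{equation}\label{eq:exppoly}
\tau^k=\sum_\gamma\gamma^k\,T_\gamma(k),
\end{equation}
where $\gamma$ runs over a finite subset of $(R^*)^n$, and the operators $T_\gamma(k)$ are polynomial in $k$ modulo each power of $z$. Comparing exponential polynomials in $\tau^k\tau^l=\tau^{k+l}$ gives $T_\gamma(k)T_{\gamma'}(l)=0$ for $\gamma\neq\gamma'$, and
\begin{equation}\label{eq:grouplaw}
\big(\tau^k(\gamma)/\gamma\big)^l\,T_\gamma(k)\,T_\gamma(l)=T_\gamma(k+l).
\end{equation}
So the $T_\gamma(0)$ are complementary projectors. The operators
\[
\nabla_j:=\sum_\gamma\frac{\partial T_\gamma}{\partial k_j}(0)
\]
have the form $\partial_j+G_j$ with $G_j$ a matrix over $R[[z^{1/d}]]$, and they preserve the images of the projectors.

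This connection is flat. Indeed, differentiating \eqref{eq:grouplaw} in $k_i$ and $l_j$ shows that, on the image of $T_\gamma(0)$,
\[
[\nabla_i,\nabla_j]=\partial_j\gamma_i/\gamma_i-\partial_i\gamma_j/\gamma_j\ \in\ zR .
\]
At $z=0$ the connection matrices on this summand are the logarithms of the unipotent parts of the $U_{\ee_j}$, and so have trace zero. The trace of the curvature therefore has order greater than one in $z$. Hence the scalar above vanishes.

Let $E=\sum s_j\partial_j=-z\,\partial/\partial z$. Suppose that $\rho$, algebraic over $K$, is an eigenvalue of $\nabla_E$. Its generalized eigenspace is finite-dimensional. It is stable under $\nabla_{\partial/\partial u_j}$, which commutes with $\nabla_E$ by flatness. Taking the trace of the commutator gives $\partial\rho/\partial u_j=0$, so $\rho\in\C$.

By Cramer's rule, each coordinate of a solution of $\nabla_Ey=0$ satisfies a minimal scalar equation with coefficients in $R((z^{1/d}))$. By the formal theory of ordinary differential equations, the roots of its indicial polynomial agree with eigenvalues $\rho$ up to sign and rational numbers. So the indicial polynomial is a non-zero element of $R$ times a polynomial with complex coefficients. For generic $\delta$, its specialization has roots independent of $\delta$.

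Finally, let $y$ be invariant. Specialize \eqref{eq:exppoly} and use $\tau^{i\delta}y=y$ for all $i\in\Z$. Comparing exponential polynomials in $i$, and then summing over the values of $\gamma^\delta$, we find $\sum_\gamma T_\gamma(i\delta)y=y$ identically in $i$. The derivative at $i=0$ says that $y$ solves the specialization of $\nabla_Ey=0$. The degrees of its non-zero coordinates thus lie in a fixed finite set. Returning to the original basis raises degrees by a bounded amount.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariants}]
We use induction on the rank. Write $\C(s)=K(s_1)$. By the two lemmas, there is a finite-dimensional $K$-subspace $W\subset\C(s)\otimes\cP$ whose specialization contains all invariant vectors for generic $\delta$. It consists of the vectors with coordinates in $q^{-1}K[s_1]$ of bounded degree.

We will use the following observation twice. Suppose we have a set $\Delta$ of directions and a family of $K$-linear forms on $W$. Suppose that each form, specialized at a generic $\delta\in\Delta$, kills all invariant vectors. The common kernel is cut out by finitely many of the forms. Hence its specialization contains all invariant vectors for generic $\delta\in\Delta$. If this kernel lies in the span of a proper subsystem, the induction hypothesis settles the directions in $\Delta$.

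Suppose first that $\widehat V\neq\widehat V_0$. The vectors of $\C(s)\otimes\cP$ that lie in $\widehat V_0$ form a proper invariant subspace. By Lemma~\ref{lem:infinity}, the observation applies to the coefficients of the components with $\mu\neq0$. So we may assume that $\widehat V=\widehat V_0$.

Choose $\Lambda$ with as few wall directions as possible, and suppose that it has a wall. Divide the directions into finitely many classes, according to the chamber $\sigma$ and to a vector $b\in B_\Lambda$ that maximizes $|b\cdot\delta|$. Fix a class $\Delta$. For $H=\{b\cdot s=\beta\}$, let $\Lambda_H^\pm$ be the constant value of $(\tau^k\Lambda)_H$ for $\pm b\cdot k\gg0$. Put
\[
V':=\{v\in\C(s)\otimes\cP:\ v\in\Lambda_H^+\cap\Lambda_H^-\text{ for all but finitely many }\beta\}.
\]
This is an invariant $\C(s)$-subspace, and we claim that it is proper. Otherwise $\Lambda_H\subset\Lambda_H^+\cap\Lambda_H^-$ for almost all $\beta$. But $\Lambda_H=\Lambda_H^\pm$ when $\pm\re\beta\gg0$, and the families $\Lambda^\pm_H$ are compatible with shifts. Hence $\Lambda_H^+=\Lambda_H^-$ for all $\beta$. Replacing each $\Lambda_H$ by this common value would remove the direction $b$, contrary to the choice of $\Lambda$.

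Fix $H$ with $\beta\neq0$. For $\delta\in\Delta$, the line $\C\delta$ meets $H$ at $\zeta=r_0\delta$, where $r_0=\beta/(b\cdot\delta)$. By the choice of $b$, we have $|b'\cdot\zeta|\leq|\beta|$ for all $b'\in B_\Lambda$. So there is a $k$, independent of $\delta$, such that $\zeta\pm k$ is deep in $\pm\sigma$ and $(\tau^{\pm k}\Lambda)_H=\Lambda_H^\pm$. For generic $\delta$, the point $\zeta$ is a general point of $H$. By Lemma~\ref{lem:finite}, the coordinates of an invariant vector in fixed bases of $\Lambda_H^\pm$ then have no pole at $r_0$. Thus the observation applies to the polar coefficients along all these hyperplanes. Their common kernel lies in $V'$, so the class $\Delta$ is settled.

There remains the case in which $\widehat V=\widehat V_0$ and $\Lambda$ is invariant. Measure order at infinity in the basis of $\widehat V_0$ chosen above. The elements of $\Lambda$ of order at least $-i$ form a finite-dimensional complex vector space stable under $\Z^n$. So the $D$-module $\Lambda$ has finite support, and $\cP$ has a basis of eigenvectors. The equation $a^\delta R(r+1)=R(r)$ has a non-zero rational solution only if $a^\delta=1$, and then $R$ is constant. If $a$ has infinite order, the solutions of $a^\delta=1$ lie in a hyperplane.
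\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bertini}]
Let $\cG_i$ be the semisimplification of $\bigwedge^i\cP$. Apply Proposition~\ref{prop:invariants} to the systems $\Hom(\cG_i,\bigwedge^i\cP)$, and let $e$ be a common multiple of the finite orders of their eigenvalues. For generic $\delta$, every morphism $(\cG_i)_\delta\to\bigwedge^i\cP_\delta$ is then the restriction of a map that commutes with $L=\Z\delta+e\Z^n$.

Let $F\subset\cP_\delta$ be a subsystem of rank $i$. By Lemma~\ref{lem:semisimple}, $(\cG_i)_\delta$ is the semisimplification of $\bigwedge^i\cP_\delta$, so $\bigwedge^iF$ is the image of such a morphism. Hence $\bigwedge^iF=\cL_\delta$ for an $L$-stable submodule $\cL\subset\bigwedge^i\cP$. The kernel of the wedge product map $\cP\to\Hom(\cL,\bigwedge^{i+1}\cP)$ is $L$-stable and restricts to $F$. Injectivity holds because restriction is exact and preserves rank.
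\end{proof}

\section{Classification of simple systems with algebraic restrictions}\label{sec:classification}

In this section we prove that a simple system is elementary as soon as many of its restrictions are.

\begin{theorem}\label{th:simple}
Let $\cS$ be a simple system. If $\cS_\delta$ is simple and elementary for a dense set of $\delta$, then $\cS$ is elementary.
\end{theorem}

We begin with the results that we quote. On a projective manifold, every semisimple holonomic module $M$ is the specialization at $\lambda=1$ of a unique polarizable purely imaginary wild twistor module of weight zero \cite[\S19.4]{M2}. Let $M^\lambda$ be its specialization at $\lambda$, where $|\lambda|=1$. We use the following properties, for which see \cite[Chapters 18--19]{M2} and \cite[Chapters 3--4]{Sab}.

\begin{itemize}
\item[(T1)] $M^\lambda$ is holonomic and has the same support as $M$. Its formation commutes with direct sums and with $\mathcal H^0\pi_+$ for projective $\pi$.
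\item[(T2)] Let $M$ be simple, and let $Z^\circ$ be a small dense open subset of its support. The connection of $M$ on $Z^\circ$ has a harmonic metric. Write it as $\nabla^u+\vartheta+\vartheta^\dagger$, with $\nabla^u$ unitary and $\vartheta$ the Higgs field. The connection of $M^\lambda$ on $Z^\circ$ is $\nabla^u+\lambda^{-1}\vartheta+\lambda\vartheta^\dagger$. For all but countably many $\lambda$, the module $M^\lambda$ is its minimal extension.
\item[(T3)] Along a boundary divisor of a good model of $Z^\circ$, let $d\mathfrak a+\alpha\,dz/z$ be the polar parts of the eigenvalues of $\vartheta$. The irregular values of $M^\lambda$ are then $\lambda^{-1}\mathfrak a$. Its exponents are $\alpha\lambda^{-1}-a-\bar\alpha\lambda$, with $a\in\R$ independent of $\lambda$.
\end{itemize}

We also use polarizable complex Hodge modules. The next two facts are due to Saito \cite{S1,S2}. For complex coefficients and real exponents see \cite{SS}.

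\begin{itemize}
\item[(H1)] Let $\mathcal V$ be a polarized variation of Hodge structure of weight $w$ on a dense open subset $Z^\circ$ of an irreducible variety $Z$. It extends uniquely to a Hodge module $M$ of weight $w+\dim Z$ with strict support $Z$. Let $p_-\leq p_+$ be the extreme values of $p$ among its Hodge types $(p,w-p)$, and put $\tp M=p_++\dim Z$. The first non-zero piece $S(M)$ of the Hodge filtration is a torsion-free coherent sheaf on $Z$. Where $Z$ is smooth and $Z\setminus Z^\circ$ is a normal crossing divisor,
\[
S(M)=\omega_Z\otimes(\mathcal V^{>-1}\cap j_*F^{p_+}).
\]
Here $\mathcal V^{>-1}$ is Deligne's extension with exponents in $(-1,0]$.
\item[(H2)] For projective $\pi$, the module $\mathcal H^0\pi_+M$ is a direct sum of Hodge modules $M'$ of the same weight, each simple as a $D$-module. This is compatible with complex conjugation. Moreover $\pi_*S(M)=\bigoplus S(M')$, the sum being over the summands with $\tp M'=\tp M$.
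\end{itemize}

We apply these notions to modules on $T$ through their minimal extensions to $(\PP^1)^n$. By (T1) and (H2) for birational maps, neither $M^\lambda|_T$ nor $H^0(S(M))$ depends on the choice of coordinates. For a simple Hodge module $M$ on $T$, put
\[
\cU(M):=\{\nu\in\R^n:\ H^0\big((\PP^1)^n,\,S(M\otimes x^\nu)\big)\neq0\}.
\]
This set is $\Z^n$-periodic. It is open: on a resolution of the support, twisting by $x^\nu$ moves the exponents continuously, and the condition on them in (H1) is a strict inequality. By (H2) and torsion-freeness,
\begin{equation}\label{eq:U}
(0,\nu')\in\cU(M)\iff
\begin{array}{l}\nu'\in\cU(M')\text{ for a simple summand}\\ M'\subset\pi_{!*}M\text{ with }\tp M'=\tp M.\end{array}
\end{equation}

The next lemma is the key point. For related results on abelian varieties see \cite{PPS}.

\begin{lemma}\label{lem:nonvanishing}
$\cU(M)$ is non-empty if and only if $M$ is torsion-free.
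\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Take $\nu_1\in\R$ outside a suitable countable set. Then the minimal extension of $M\otimes x_1^{\nu_1}$ across $x_1=0,\infty$ is the full direct image, so
\[
\pi_{!*}(M\otimes x_1^{\nu_1})=M/(s_1+\nu_1)M .
\]
If $M$ is torsion, so is this module for almost all $\nu_1$. Then $\cU(M)$ is empty, by openness, \eqref{eq:U} and induction.

Suppose that $M$ is torsion-free. It is defined over a countable field $k$. For $\nu_1$ transcendental over $k$, the module above is a base change of the torsion-free module $M_k\otimes k(s_1)$, and so is torsion-free. By (H2), \eqref{eq:U} and induction, it is enough to show that $\pi_*S(M\otimes x_1^{\nu_1})\neq0$ for uncountably many $\nu_1$. This is clear if $\pi$ is generically finite on the support $Z$.

Otherwise $Z$ is a union of fibres. Restrict the variation to a general fibre, and let $\rho$ and $d$ be the rank and the parabolic degree of $F^{p_+}$ there. For $x\in\PP^1$, let $w_x(\nu_1)$ be the sum of the absolute values of the parabolic exponents of $F^{p_+}\otimes x_1^{\nu_1}$ at $x$, taken in $(-1,0]$. By (H1) and Riemann--Roch, the restriction of $S(M\otimes x_1^{\nu_1})$ to this $\PP^1$ has Euler characteristic
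\[
d+\sum_{x\in\PP^1}w_x(\nu_1)-\rho .
\]
Only $w_0$ and $w_\infty$ depend on $\nu_1$, and each has mean value $\rho/2$ on $[0,1]$. The mean Euler characteristic is therefore $d+\sum_{x\in\C^*}w_x$. If this number is positive, we are done.

Now $d\geq0$, with equality only if $F^{p_+}$ is a flat unitary subbundle \cite{Si1}. So if the mean is not positive, $F^{p_+}$ is flat and unitary on the fibre, with trivial monodromy at all points of $\C^*$. For some $\alpha$, the local system of $M\otimes x_1^{-\alpha}$ then has a non-zero section on the fibre. The fundamental group of a general fibre has normal image, and the local system is irreducible. So the whole local system is trivial on that fibre. Thus $M=x_1^\alpha\boxtimes M''$, which is torsion. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simple}]
Let $M\subset\cS$ be the simple submodule, with support $Z$, and let $\Delta$ be the given dense set. Replacing $\delta$ by a multiple takes the direct image under a power map of $\C^*$. A simple module whose direct image is elementary is itself elementary. So we may assume that all $\delta\in\Delta$ are primitive.

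For $\delta\in\Delta$, choose coordinates in which $\delta=\ee_n$. The restrictions of $\cS$ to the subspaces $s_1=\dots=s_i=0$ are simple, because $\cS_\delta$ is. By Lemma~\ref{lem:push} we obtain a chain
\begin{equation}\label{eq:chain}
M=M_n,\ M_{n-1},\ \dots,\ M_1,
\end{equation}
in which $M_{i-1}$ is the only torsion-free simple summand of $\pi_{!*}M_i$. The module $M_1$ is elementary, with Mellin transform $\cS_\delta$.

We first show that $M$ is a Hodge module, using Simpson's circle action \cite[\S4]{Si2}. Let $\lambda$ avoid the exceptional sets in (T2) for the countably many modules in these chains. The Higgs field of $M_1$ is zero, so $M_1^\lambda=M_1$. Let $\cM^\lambda$ be the Mellin transform of $M^\lambda$. By (T1) and repeated use of Lemma~\ref{lem:push}, the system $\cS_\delta$ is a summand of $(\cM^\lambda)_\delta$ for generic $\delta\in\Delta$.

Proposition~\ref{prop:invariants} now gives an eigenvector of $\Hom(\cS,\cM^\lambda)$ whose eigenvalue has finite order. So a translate of $M$ by a point of finite order is a composition factor of $M^\lambda$. Comparing supports and ranks, we see that it agrees with $M^\lambda$ on a dense open subset of $Z$. There are only countably many such translates. Hence the $M^\lambda$ are generically isomorphic to one another for an uncountable set of $\lambda$.

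By (T3), all the $\mathfrak a$ and $\alpha$ vanish. Thus $M$ is regular, and its harmonic bundle is tame with nilpotent residues. An irreducible local system has at most one such metric, up to a scalar \cite[Part~5]{M1}. Take two of our values of $\lambda$ whose ratio $\zeta$ is not a root of unity. We obtain a $\nabla^u$-parallel isometry $\varphi$ with $\varphi\vartheta=\zeta\vartheta\varphi$. As in \cite[Lemma~4.1]{Si2}, the eigenspaces of $\varphi$ form the Hodge decomposition of a polarized variation. So $M$ is a Hodge module, and by (H2) so is every $M_i$.

Next we bound $\dim Z$. By Lemma~\ref{lem:nonvanishing}, $\cU(M)$ is a non-empty periodic open set. Such a set meets $\R\delta$ for generic $\delta$. To see this, take a real trigonometric polynomial with positive mean that is negative outside the set. It has the same mean on $\R\delta$ unless $\delta$ is orthogonal to one of its non-zero frequencies.

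Fix a generic $\delta\in\Delta$ and a point of $\R\delta\cap\cU(M)$, and apply \eqref{eq:U} repeatedly. By Lemma~\ref{lem:nonvanishing}, the summands it produces are torsion-free. They are therefore the members of \eqref{eq:chain}, and $\tp M=\tp M_1$.

Conjugation preserves Euler characteristics, and hence torsion-freeness. So the same argument gives $\tp M^c=\tp M_1^c$ for the conjugate modules. It follows that the number
\[
\tp M+\tp M^c-\operatorname{weight}M=\dim Z+(p_+-p_-)
\]
is the same for $M$ as for $M_1$. An irreducible variation with finite monodromy has a single Hodge type, so for $M_1$ this number is at most one. Hence $\dim Z\leq1$.

If $Z$ is a point, we are done. If it is a curve, then for generic $\delta$ the function $x^\delta$ is non-constant on $Z$. The local system of $M_1$ is a summand of the direct image of that of $M$. By adjunction and irreducibility, the local system of $M$ is a summand of the inverse image of that of $M_1$. So its monodromy is finite.
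\end{proof}

\section{Residues and algebraic diagonals}\label{sec:residues}

In this section we prove Theorem~\ref{th:main}. An algebraic series with poles need not generate a semisimple system, so we must first understand certain extensions. They are described by cocycles $\xi:\Z^n\to\cS$, which satisfy $\xi(k+l)=\xi(k)+\tau^k\xi(l)$. The next proof uses the obstruction to summability known as the discrete residue \cite{CS}.

\begin{lemma}\label{lem:ext}
Let $M$ be a torsion-free simple summand of $M_{X^\circ}$, and let $\cS=A_B\otimes M$, where $B$ contains all $b_p$. Let $\Xi\subset H^1(\Z^n,\cS)$ be finite-dimensional. For generic $\delta$, every class $[\xi]\in\Xi$ with
\begin{equation}\label{eq:summable}
\xi(\delta)|_\delta\in M_\delta+(\tau^\delta-1)\cS_\delta
\end{equation}
becomes zero in $H^1(\Z^n,A_B\otimes M_U)$ for some dense open $U\subset X^\circ$.
\end{lemma}

\begin{proof}
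Rescaling the vectors of $B$ does not change $A_B$, so we take them primitive and pairwise non-proportional. Put $A_\emptyset=\C[s]$. Suppose that the class has a representative with values in $A_{B'}M$, where $B'\subset B$.

Assume first that some $b_p$ lies outside the span of $B'$. Choose $k\in\Z^n$ orthogonal to $B'$ but not to $b_p$, and let $U=X^\circ\setminus\{g^k=1\}$. On $\Omega^1(U)[s]$ and $\cO(U)[s]$, the operator $\tau^k-1$ is triangular for the degree in $s$, with diagonal entries $g^k-1$. So it is bijective on $M_U$. It commutes with the forms inverted in $A_{B'}$, and hence is bijective on $A_{B'}\otimes M_U$. Therefore $H^1(\Z^n,A_{B'}\otimes M_U)=0$, and we are done.

Otherwise choose $b\in B'$ that maximizes $|b\cdot\delta|$, oriented so that $b\cdot\delta>0$. Then
\begin{equation}\label{eq:ratio}
|b'\cdot\delta|\leq C\,b\cdot\delta\qquad\text{for all }b'\in B'\cup\{b_p\},
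\end{equation}
with $C$ independent of $\delta$. We will show that the class has a representative with values in $M'=A_{B'\setminus\{b\}}M$. There are finitely many choices of $B'$ and $\pm b$, so the lemma follows by repeating this step.

Let $\Gamma=b^\perp\cap\Z^n$, and choose $k_0$ with $b\cdot k_0=1$. The quotient $A_{B'}M/M'$ is the direct sum of its components along the hyperplanes parallel to $b^\perp$. In each $\Z^n$-orbit of these hyperplanes, choose a representative $H$ that avoids the origin. After adding a coboundary, we may assume that $\eta=\xi(k_0)$ has non-zero components $\eta_H$ only along representatives. Fix a finite-dimensional space of such cocycles that represents all the classes under consideration. Only finitely many $H$ then occur.

For $\gamma\in\Gamma$ we have $(\tau^\gamma-1)\eta=(\tau^{k_0}-1)\xi(\gamma)$. In each orbit the left side has at most one non-zero component. The right side has at least two, unless $\xi(\gamma)$ has none. Hence $\xi(\Gamma)\subset M'$, and each $\eta_H$ is $\Gamma$-invariant. It remains to prove that \eqref{eq:summable} forces $\eta_H=0$.

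The annihilator of $\eta_H$ is $\Gamma$-stable, and $\C[H]$ has no proper non-zero $\Gamma$-stable ideal. So if $\eta_H\neq0$, then $\eta$ has a pole relative to $M$ at the generic point of $H$.

Let $\zeta=r_0\delta$ be the point where $\C\delta$ meets $H$. By \eqref{eq:ratio}, the numbers $b_p\cdot\zeta$ are bounded. By Lemma~\ref{lem:curves}(ii), $M$ therefore agrees, both at $\zeta$ and at the generic point of $H$, with a finitely generated $\C[s]$-submodule that does not depend on $\delta$. For generic $\delta$ this submodule is free at $\zeta$.

Filter our space of cocycles by the order of the pole of $\eta$ along $H$. The leading coefficients are $\Gamma$-invariant vectors over $\C(H)$. Since $\C(H)^\Gamma=\C$, invariant vectors that are independent over $\C$ are independent over $\C(H)$, and hence at a general point of $H$. So for generic $\delta$, and for all our cocycles at once, $\eta_H\neq0$ implies that $\eta|_\delta$ has a pole at $r_0$ relative to $M_\delta$.

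The values of our cocycles on $k_0$ and on a basis of $\Gamma$ involve finitely many denominators $b'\cdot s+\alpha$ with $b'\in B'\setminus\{b\}$. By \eqref{eq:ratio}, $b'\cdot\zeta+\alpha$ is bounded. Since $0\notin H$, each of its finitely many possible integer values confines $\delta$ to a hyperplane. So for generic $\delta$ these denominators do not vanish on $\zeta+\Z^n$.

Now write $\delta=lk_0+\gamma$ with $l=b\cdot\delta$ and $\gamma\in\Gamma$. Then
\[
\xi(\delta)=\sum_{j=0}^{l-1}\tau^{jk_0}\eta+\tau^{lk_0}\xi(\gamma).
\]
At $\zeta+i\delta$ the last term has no pole, and the $j$-th term can have one only if $il+j=0$, that is, if $i=j=0$. So if $\eta_H\neq0$, then $\xi(\delta)|_\delta$ has exactly one pole in $r_0+\Z$, relative to the $\tau^\delta$-stable module $M_\delta$. But an element of $(\tau^\delta-1)\cS_\delta$ has either no pole or at least two in each orbit. This contradicts \eqref{eq:summable}.
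\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The module $Df$ is holonomic \cite[Theorem~1.4.15]{SST}. Choose $B$ adapted to it and containing $\ee_1,\dots,\ee_n$. Let $B$ also contain the vectors $b_p$ of every curve that supports a composition factor of $Df$. Our arrangement consists of the hyperplanes $b^\perp$, $b\in B$. Let $\cM=A_B\otimes Df$, and let $e$ be the integer that Theorem~\ref{th:bertini} gives for $\cM$.

There are finitely many pairs $(\sigma,L)$ with $L\supset e\Z^n$. So we may fix one and consider the $\delta\in\sigma$ with $\Z\delta+e\Z^n=L$.

If \eqref{eq:residue} holds, then $Q(r\delta)$ is a non-zero polynomial for generic $\delta$, and
\[
\sum_{r\geq0}t^r\Res_{z=0}\,g^{r\delta}h\,dz=\frac1{2\pi i}\oint\frac{h\,dz}{1-tg^\delta}
\]
is algebraic by the residue theorem. So $f_\delta$ is essentially algebraic.

For the converse, we let only $L$ act from now on. This replaces $Df$ by its direct image under an isogeny of tori, and the supports of its composition factors by their images. The previous sections apply after a choice of basis of $L$.

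Consider functions on $L$ modulo those that vanish on a translate of $\sigma$. These \emph{germs} form an $A_B$-module with an action of $L$. Taking coefficients maps $\cM$ to this module. Let $\cN$ be the image; it contains the germ of $c$. Let $\cR$ be the $A_B$-span of the germs $m\mapsto\Res_pg^m\omega$, over all curves $X$, points $p$, meromorphic differentials $\omega$, and homomorphisms $g:L\to\C(X)^*$. After passing to a cover of $X$, such a homomorphism extends to $\Z^n$. Expanding in a rational local parameter at $p$, we see that $c\in\cR$ implies that $f$ is of residue type on $(\sigma,L)$.

We will use the following uniqueness principle.
\begin{quote}
$(*)$\quad A morphism from a system to the module of germs is zero if all its values vanish at $r\delta$ for large $r$.
\end{quote}
Indeed, on a suitable translate of $\sigma$, the values of a finite set of generators at one point determine their values at the neighbouring points linearly.

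Take $\delta$ generic. By Theorem~\ref{th:bertini}, restriction identifies the subsystems of $\cN$ with those of $\cN_\delta$. In particular, the composition factors of $\cN$ remain simple. By Theorem~\ref{th:simple}, a composition factor whose restriction is elementary is itself elementary. By Lemma~\ref{lem:curves}(i), applied to $g^\delta$, it has the same type as its restriction. Finally, the map $\cN_\delta\to\Seq$ is injective, because its kernel lifts to a subsystem to which $(*)$ applies.

The essentially algebraic germs in $\cN_\delta$ form a subsystem, say $\cE_\delta$ with $\cE\subset\cN$. We claim that
\begin{equation}\label{eq:claim}
\cE\subset\cR .
\end{equation}
This will finish the proof. For if $c\notin\cR$, then $c$ is non-zero in $\cN/(\cN\cap\cR)$, and so is its restriction for generic $\delta$. Then $c|_\delta\notin\cE_\delta$, and $f_\delta$ is not essentially algebraic.

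Span $\cE_\delta$ by finitely many algebraic germs, and let $N_1\subset N$ be as in Lemma~\ref{lem:univariate}. The $\C(r)$-span of $N_1$ is the restriction of a subsystem $\cE_1\subset\cE$. By the preceding remarks, $\cE_1$ is a direct sum of systems $\cS_i$ of curve type, and $\cE/\cE_1$ is generated by eigenvectors.

Write $\cS_i=A_B\otimes M_i$, with $M_i$ a summand of some $M_{X_i^\circ}$. Let $\varphi_i$ be the projection of $A_B\otimes M_{X_i^\circ}$ onto $\cS_i$, followed by the inclusion in the module of germs. On the line, $\varphi_i$ gives a map to $\Seq$ from the one-variable module attached to $X_i$ and $g^\delta$. That module is semisimple, so the image is the simple submodule of $(\cS_i)_\delta$, which lies in $N_1$. Hence the map lifts to $\C((t))$. By Lemma~\ref{lem:curves}(iii), $\varphi_i$ agrees on the line with a linear combination of the maps \eqref{eq:resp}. By $(*)$, it equals that combination. Therefore $\cE_1\subset\cR$, and $\varphi_i$ extends to a morphism $A_B\otimes M_U\to\cR$ for every dense open $U\subset X_i^\circ$.

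Now let $\varepsilon\in\cE$ lift an eigenvector of $\cE/\cE_1$, with eigenvalue $a$. Only finitely many $a$ can occur. Multiplying all germs by $a^{-m}$ preserves $\cR$, so we may assume $a=1$. Let $\xi_i(k)$ be the component of $(\tau^k-1)\varepsilon$ in $\cS_i$.

The class of $\xi_i$ lies in a finite-dimensional space that depends only on the isomorphism class of $\cS_i$, and not on $\delta$. To see this, let $\cN_1\supset\cE_1$ be the sum of all subsystems of $\cN$ of curve type. The class comes from an invariant of $\cN/\cN_1$ by the connecting map, followed by a morphism $\cN_1\to\cS_i$. Both range over finite-dimensional spaces.

The module $N/N_1$ has finite support and spans $(\cE/\cE_1)_\delta$, so it contains all invariant vectors of that system. Hence $\varepsilon|_\delta+v\in N$ for some $v\in(\cE_1)_\delta$, and $(\tau^\delta-1)(\varepsilon|_\delta+v)\in N_1$. The projection of $N_1$ to $(\cS_i)_\delta$ is semisimple, and so lies in $(M_i)_\delta$. Thus each $\xi_i$ satisfies \eqref{eq:summable}.

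By Lemma~\ref{lem:ext}, $\xi_i(k)=(\tau^k-1)w_i$ for some $w_i\in A_B\otimes M_{U_i}$. The germ $\varepsilon-\sum_i\varphi_i(w_i)$ is then invariant under $L$, and hence constant. Constants lie in $\cR$, so $\varepsilon\in\cR$. This proves \eqref{eq:claim}.
\end{proof}

\begin{remark}\label{rem:support}
Suppose that every composition factor of $Df$ has support of dimension at least two. Then $\cE=0$ in the proof above. So for generic $\delta$ the diagonal $f_\delta$ is either a polynomial or transcendental.
\end{remark}

\section{Rational functions and Horn series}\label{sec:applications}

We now derive the corollaries and return to the hypergeometric series of \cite{CDR}.

\begin{proof}[Proof of Corollaries~\ref{cor:algebraic} and~\ref{cor:rational}]
Suppose that $f$ is of residue type on $(\sigma,\Z\nu+e\Z^n)$ for every chamber $\sigma$ and every class $\nu$ modulo $e$. By Theorem~\ref{th:main}, this holds if all diagonals are algebraic. If it fails for one pair, then $f_\delta$ is transcendental for all generic $\delta\in\sigma\cap(\nu+e\Z^n)$, and these form a set of positive density.

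The formulas \eqref{eq:residue} hold on finitely many disjoint sets $\Pi=(\kappa+\sigma)\cap(\nu+e\Z^n)$, with $\kappa$ integral. These sets cover $\N^n$ apart from finitely many hyperplanes with integral normals. Let $Q$ be the product of the equations of those hyperplanes and of the left-hand factors in the formulas. Each $\rho(x)=\sum_{m\in\Pi}x^m$ is a rational function whose denominator is a product of binomials $1-x^\mu$. So $Q(\theta)f$ is a finite sum of terms
\[
P(\theta)\oint\rho\big(x_1g_1(z),\dots,x_ng_n(z)\big)\,h(z)\,dz .
\]
Each integral is a sum of residues of a differential, defined over $\C(x)$, on a compact curve. It is therefore algebraic. This proves Corollary~\ref{cor:algebraic}.

Each pole of such a differential is either fixed or a solution of $g^\mu=x^{-\mu}$, and so depends on a single monomial. The integral continues analytically along any path in $T$ on which generically distinct poles remain distinct and no factor $1-x^\mu g^\mu$ vanishes identically in $z$. The singularities of $Q(\theta)f$ in $T$ thus lie on hypersurfaces defined by polynomials in two monomials. Their components have Newton polytopes of dimension at most two.

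On the other hand, let $q$ be a factor of the denominator as in Corollary~\ref{cor:rational}. For $b\neq0$, the polynomial $(b\cdot\theta)q$ is not divisible by $q$. So every factor of $Q(\theta)$ raises the order of the pole along $q=0$. For $n\geq3$ this is a contradiction, and Corollary~\ref{cor:rational} follows.
\end{proof}

\begin{example}
Let $q$ be a square-free polynomial with $q(0)\neq0$ whose zero set in $T$ is smooth. If $\beta\notin\Z$, the module $\cO_T[1/q]\,q^\beta$ is simple, with support $T$. If $\beta\in\Z$, its composition factors have supports of dimension at least $n-1$. So Remark~\ref{rem:support} applies to $f=Pq^\beta$, for any polynomial $P$, unless $n=2$ and $\beta\in\Z$. The exception is exactly the case covered by P\'olya's theorem.
\end{example}

For Horn series the curve can be identified.

\begin{proposition}\label{prop:horn}
Let $f$ and $\sigma$ be as in Theorem~\ref{th:main}. Suppose that the germ of $c$ on $\sigma$ is non-zero and that the ratios $c(m+\ee_j)/c(m)$ are rational functions. If $f_\delta$ is essentially algebraic for a dense set of $\delta\in\sigma$, then $c$ satisfies the same recurrences as one of
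\[
R(m)\,a^m\,u(b\cdot m),\qquad
R(m)\,a^m\,\frac{\Gamma(b\cdot m+\alpha)\,\Gamma(b'\cdot m+\alpha')}{\Gamma\big((b+b')\cdot m+\alpha+\alpha'\big)} .
\]
Here $R$ is a rational function, $u$ is a hypergeometric term in one variable, $b,b'\in\Z^n$ are linearly independent, and $\alpha,\alpha'\in\Q$.
\end{proposition}

\begin{proof}
The germ of $c$ generates a system of rank one. By $(*)$ and Lemma~\ref{lem:univariate}, a dense set of its restrictions is elementary. By Theorem~\ref{th:simple}, so is the system. If its support is a point or a translate of a one-dimensional subtorus, we obtain the first form.

Otherwise the normalization $\widetilde Z$ of the support has at least two punctures, and $\chi(\widetilde Z)<0$. Let $\rho$ be the rank of the local system. The rank of the system is the Euler characteristic of the minimal extension. This equals $-\rho\,\chi(\widetilde Z)$ plus a positive contribution from each point of $\widetilde Z$ with non-trivial monodromy. As the total is one, we have $\rho=1$ and $\widetilde Z=\PP^1\setminus\{0,1,\infty\}$, and there are no further singularities. So the system is that of the Euler integral of $a^mz^{b\cdot m+\alpha-1}(1-z)^{b'\cdot m+\alpha'-1}dz$. The exponents are rational because the monodromy is finite.
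\end{proof}

\begin{example}
We continue Example~\ref{ex:running}. Catalan's coefficients are
\[
\frac{4^{m_1+m_2}}{\pi}\cdot\frac{\Gamma(m_1+\frac12)\,\Gamma(m_2+\frac12)}{\Gamma(m_1+m_2+1)},
\]
so $\alpha=\alpha'=\frac12$. The other two configurations in \cite[\S5]{CDR} arise in the same way, with $\alpha,\alpha'\in\frac12\Z$. Thus the three infinite families of factorial ratios all come from the projective line with three punctures.
\end{example}

We close by showing that the qualifications in our statements are needed.

\begin{example}
(i) Let $c(m)=m_1/(m_1+m_2)$, with $c(0)=0$. Then $f$ is D-finite and all its diagonals are rational. But $f$ is transcendental, since every prime occurs in a denominator. So $Q(\theta)$ cannot be omitted from Corollary~\ref{cor:algebraic}.

(ii) Let $c(m)=(1-(-1)^{m_1})\binom{m_1+m_2}{m_1}^2$. The diagonal vanishes when $\delta_1$ is even, and by Stirling's formula it has a logarithmic singularity when $\delta_1$ is odd. So the sublattice is needed.

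(iii) Let
\[
c(m)=\frac{(30m_1)!\,m_2!}{(15m_1)!\,(10m_1)!\,(5m_1+m_2)!}.
\]
Its Gamma factors lie in three directions. After applying Gauss's multiplication formula, those in the direction $(1,0)$ occur with exponents of both signs. So $c$ has neither of the forms in Proposition~\ref{prop:horn}, and only finitely many directions give algebraic diagonals. One of them is $(1,1)$, which gives Chebyshev's ratio $(30r)!\,r!/\big((15r)!\,(10r)!\,(6r)!\big)$; see \cite{RV}. So exceptional directions do occur.

(iv) Let $c(m)=(m_1^2+m_2^2-m_3^2)\,(m_1+m_2+m_3)!/(m_1!\,m_2!\,m_3!)$. By Proposition~\ref{prop:horn} the generic diagonal is transcendental, but $f_\delta=0$ for every Pythagorean triple $\delta$. So $\Phi$ need not be a product of linear forms.
\end{example}

\end{document}
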